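\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{step}{Step}
\def\ZZ{\mathbb{Z}}\def\NN{\mathbb{N}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\Ascr{\mathcal{A}}\def\Bscr{\mathcal{B}}\def\Cscr{\mathcal{C}}\def\Lscr{\mathcal{L}}
\def\one{\mathbf{1}}\def\mf{\mathfrak{m}}
\def\End{\operatorname{End}}\def\Hom{\operatorname{Hom}}\def\RHom{\operatorname{RHom}}
\def\Spec{\operatorname{Spec}}

\title{Noncommutative crepant resolutions for hypersimplices and slices of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Van den Bergh has conjectured that every affine Gorenstein toric variety has a noncommutative crepant resolution. We prove this, in all dimensions, when the toric diagram is a hypersimplex, or more generally a slice $\{0\le x_i\le b_i,\ \sum_i x_i=c\}$ of a box. The resolution is the endomorphism ring of an explicit overring of a polynomial ring. It is toric and it respects the permutation symmetry of the slice. For a hypersimplex, the number of distinct indecomposable summands is an Eulerian number.
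\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite subgroup of $\operatorname{SL}_n(\CC)$, acting on $S=\CC[y_1,\ldots,y_n]$. By a theorem of Auslander, $\End_{S^G}(S)$ is the skew group ring. So it has finite global dimension and it is Cohen--Macaulay. This is the model for the noncommutative crepant resolutions of \cite{VdB1}.

In this paper we show that, for certain diagonal groups $G$, both properties survive when suitable invariant Laurent monomials are adjoined to $S$. The resulting rings of invariants are toric but usually far from simplicial. They include the singularities attached to all hypersimplices.

\subsection{Noncommutative crepant resolutions}
Let $R$ be a normal Gorenstein domain. A \emph{noncommutative crepant resolution} (NCCR) of $R$ is a ring $\End_R(D)$, with $D$ a nonzero finitely generated reflexive $R$-module, which has finite global dimension and is maximal Cohen--Macaulay over $R$. If $R$ is toric and $D$ is a sum of modules of rank one, then the NCCR is called \emph{toric}.

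A lattice polytope $P$ defines a Gorenstein toric ring $R_P$ of dimension $\dim P+1$. It is the algebra of the monoid of integral affine functions which are nonnegative on $P$. One calls $P$ the \emph{toric diagram} of $R_P$. Up to a torus factor, all affine Gorenstein toric varieties arise in this way.

\begin{conjecture}[{\cite[Conjecture 3.7]{VdB2}}]\label{conj}
Every ring $R_P$ has an NCCR.
\end{conjecture}

\subsection{Slices of boxes}\label{sec:slices}
Fix $n\ge 2$ and positive integers $b_1,\ldots,b_n,c$ with $c<\sum_i b_i$. Put
\[
P=\Bigl\{x\in\RR^n\Bigm| 0\le x_i\le b_i,\ \sum_i x_i=c\Bigr\}.
\]
This is a polytope of dimension $n-1$ with vertices in $\ZZ^n$. If all $b_i\ge c$ then it is a dilated simplex. In general it is obtained from that simplex by cutting off corners, and the corners may overlap. If all $b_i=1$ then $P$ is the \emph{hypersimplex} $\Delta(c,n)$. In that case the class group of $R_P$ has rank $\binom nc-n$.

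Put $t=y_1\cdots y_n$ and
\[
B=S\bigl[t^{b_1}y_1^{-c},\ldots,t^{b_n}y_n^{-c}\bigr],\qquad
G=\{\zeta\in\mu_c^n\mid \zeta_1\cdots\zeta_n=1\}.
\]
Then $R_P=B^G$ (see \S\ref{sec:setting}).

\subsection{Main result}
A \emph{decorated cyclic partition} is a sequence $(I_j,s_j)_{j\in\ZZ/\ell}$, taken up to rotation, where the $I_j$ are nonempty sets partitioning $\{1,\ldots,n\}$ and the $s_j$ are positive integers with sum $c$. We call it \emph{admissible} if $s_j<\sum_{i\in I_j}b_i$ for all $j$.

\begin{theorem}[\S\ref{sec:proof}, Proposition \ref{prop:summands}]\label{thm:main}
The ring $\End_{R_P}(B)$ is a toric NCCR of $R_P$. The isomorphism classes of indecomposable summands of $B$ correspond bijectively to the admissible decorated cyclic partitions.
\end{theorem}

In \S\ref{sec:quotients} we deduce Conjecture \ref{conj} for $P$ with respect to any finer lattice. We also obtain NCCRs of some non-toric quotients of $\Spec R_P$.

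\begin{example}
For $n=3$, $c=2$ and $b=(1,1,2)$, the polytope $P$ is a unit square and $R_P$ is the conifold. Here $B=\CC[y_1,y_2,y_3,y_2y_3/y_1,y_1y_3/y_2]$. It has four summands, which fall into two isomorphism classes. Up to Morita equivalence we recover the usual NCCR.
\end{example}

\begin{example}
For $P=\Delta(c,n)$ the admissible partitions are the hypersimplicial decorated ordered set partitions of \cite{Early1,Kim}. By loc.\ cit.\ their number is the normalized volume of $P$, which is the number of permutations of $n-1$ letters with $c-1$ descents. For $c=2$ we get $R_P$ and one module for each partition of $\{1,\ldots,n\}$ into two sets of size at least two. This makes $2^{n-1}-n$ modules in total.
\end{example}

We do not prove Conjecture \ref{conj} in general. Our method produces toric NCCRs, and these do not always exist \cite{SVdB2}.

\subsection{Discussion}
Conjecture \ref{conj} is known in dimension three \cite{Broomhead,IU}, for class groups of rank at most one \cite{VdB1,Tomonaga,MS}, and for quasi-symmetric weights \cite{SVdB1}. It is also known for several families of Segre products and Hibi rings, and for the rings of functions on certain vector bundles over products of projective spaces \cite{HigNak,HanNak}. The octahedron $\Delta(2,4)$ is covered by \cite{HanNak}. Its weights are $(1,0),(0,1),(-1,-1)$, each taken twice, so it is already not quasi-symmetric. As far as we know, the case of $\Delta(c,n)$ with $n\ge5$ and $2\le c\le n-2$ was open.

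Several ingredients of our proof come from earlier work.
\begin{itemize}
\item In dimension three, Gulotta \cite{Gulotta} and Ishii--Ueda \cite{IU} cut corners off a toric diagram by contracting arrows of a quiver. In \S\ref{sec:cut} we do this for a corner of a simplex of any dimension.
\item The convex functions $h_u$ used below describe the tautological line bundles on Nakamura's $G$-Hilbert scheme \cite{Nakamura}. Their corner loci are Ocneanu's blades. Early showed that blades induce matroid subdivisions of hypersimplices \cite{Early2}.
\item Proposition \ref{prop:max} is an instance of the duality between M-convex and L-convex functions \cite{Murota}. We include a direct proof.
\item Using a complex of length $\dim R$ with finite length homology to prove regularity follows the pattern of \cite{BKR}.
\end{itemize}

\subsection{Outline of proof}
Put $R=R_P$ and $\Lambda=\End_R(B)$. There are three steps.
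\begin{step}
We describe the summands of $B$ by convex functions $h_u$ on $P$. The locus where one of these functions exceeds another is empty or star-shaped. This implies that $\Lambda$ is Cohen--Macaulay. See Proposition \ref{prop:CM}.
\end{step}
\begin{step}
We show that each inequality $x_i\le b_i$, taken by itself, can be imposed on the McKay quiver of $G$ by inverting arrows, and that this creates no higher Tor groups. See Proposition \ref{prop:cut}.
\end{step}
\begin{step}
We take the Koszul resolution over $S$ of a simple graded $\Lambda$-module and induce it to $\Lambda$. By Step 2 the result has homology of finite length. By Step 1 it is then a resolution. A local cohomology computation shows that it resolves a sum of copies of the simple module. See Proposition \ref{prop:simple}. In this way we never have to analyse how the different corners overlap.
\end{step}

\section{Notation and conventions}
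\subsection{Vectors}
We order $\ZZ^n$ coordinatewise. The standard basis is $(e_i)_i$. We put $e_I=\sum_{i\in I}e_i$, $\one=\sum_ie_i$ and $x(I)=\sum_{i\in I}x_i$. The floor of a vector is taken coordinatewise.

\subsection{Setting}\label{sec:setting}
We keep the notation of \S\ref{sec:slices}. Replacing $b_i$ by $\min(b_i,c)$ changes neither $P$ nor $B$, so we assume $b_i\le c$. Put
\[
M=c\ZZ^n+\ZZ\one\subset\ZZ^n.
\]
The character group of $G$ is $\ZZ^n/M$. We view $m\in M$ as the function $m(x)=\langle m,x\rangle/c$ on the hyperplane $\sum_ix_i=c$. Thus $ca-k\one$ is the function $\langle a,x\rangle-k$, and $M$ is the group of all integral affine functions on this hyperplane. The elements
\[
\one,\qquad ce_i,\qquad v_i:=b_i\one-ce_i
\]
are the functions $1$, $x_i$ and $b_i-x_i$. If $m\le m'$ in $\ZZ^n$ then $m(x)\le m'(x)$ for $x\in P$.

Let $M_+\subset M$ consist of the functions which are nonnegative on $P$. Then $R=R_P$ has the basis $(y^m)_{m\in M_+}$. It has dimension $n$. We write $\mf$ for its graded maximal ideal.

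\begin{lemma}\label{lem:gen}
The monoid $M_+$ is generated by $\one$, the $ce_i$ and the $v_i$.
\end{lemma}
\begin{proof}
Let $m=\langle a,-\rangle-k$ be in $M_+$. After renumbering, $a_1\le\cdots\le a_n$. Choose $p$ with $\sum_{i<p}b_i<c\le\sum_{i\le p}b_i$. Let $x^0\in P$ be the lattice point with $x^0_i=b_i$ for $i<p$ and $x^0_i=0$ for $i>p$. Then
\[
m(x)=m(x^0)+\sum_{i<p}(a_p-a_i)(b_i-x_i)+\sum_{i>p}(a_i-a_p)x_i.\qedhere
\]
\end{proof}
It follows that $B$ has the basis $(y^u)_{u\in M_++\NN^n}$. Since $(M_++\NN^n)\cap M=M_+$, we get $B^G=R$. Moreover, as $c\one=\sum_ice_i$,
\begin{equation}\label{eq:primary}
\text{the monomials $y^{ce_i}$ and $y^{v_i}$ generate an $\mf$-primary ideal of $R$.}
\end{equation}

\subsection{Reminder on divisorial ideals}\label{sec:div}
We use some standard facts from toric geometry \cite{CLS}. Let $V$ be the set of vertices of $P$. For $f:V\to\ZZ$ let $R(f)$ be the span of the $y^m$, $m\in M$, with $m+f\ge0$ on $V$. These are exactly the reflexive monomial fractional ideals of $R$. One has $\Hom_R(R(f),R(g))=R(g-f)$. Also $R(f)\cong R(g)$ if and only if $g-f$ is the restriction of an element of $M$.

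The graded canonical module is $R(-1)$, where $-1$ is the constant function. So graded local duality gives
\begin{equation}\label{eq:top}
H^n_\mf(R(f))_m\neq0\quad\Longleftrightarrow\quad m+f\le-1\text{ on }V.
\end{equation}

\section{Convex functions attached to monomials}
\subsection{Definition}
For $u\in\ZZ^n$ and $x\in P$ put
\[
h_u(x)=\max\{m(x)\mid m\in M,\ m\le u\}.
\]
For $k\in\ZZ$ let
\[
a_{u,k}=\lfloor(u+k\one)/c\rfloor,\qquad m_{u,k}=ca_{u,k}-k\one.
\]
Then $m_{u,k}$ is the largest element of $c\ZZ^n-k\one$ below $u$, and it depends only on $k$ modulo $c$. Hence
\begin{equation}\label{eq:h}
h_u(x)=\max_{0\le k<c}m_{u,k}(x)=\max_{0\le k<c}\bigl(\langle a_{u,k},x\rangle-k\bigr).
\end{equation}
So $h_u$ is convex and piecewise affine. Directly from the definition,
\[
h_0=0,\qquad h_{u+m}=h_u+m\ \text{ for }m\in M,\qquad h_u\le h_w\ \text{ for }u\le w.
\]
Unless otherwise stated, relations between such functions are meant on all of $P$.

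The \emph{cells} $C_{u,k}=\{x\in P\mid h_u(x)=m_{u,k}(x)\}$ and their faces form a polyhedral subdivision of $P$.

\subsection{Common maxima}
We call a finite sequence in $\ZZ^n$ a \emph{short chain} if it has the form $a^0\le a^1\le\cdots\le a^r\le a^0+\one$. For example $(a_{u,k})_{0\le k<c}$ is a short chain.

\begin{proposition}\label{prop:max}
Let $w\in\ZZ^n$ and let $(a^s)_s$ be a short chain. Then there is a point $x^*\in P$ at which all the functions $\langle a^s,-\rangle-h_w$ attain their maximum on $P$.
\end{proposition}
\begin{proof}
Write $a^s=a^0+e_{J_s}$. The sets $J_s$ are nested. So there are distinct numbers $\epsilon_1,\ldots,\epsilon_n\in(0,1)$ such that $\epsilon_i>\epsilon_j$ whenever $i\in J_s$ and $j\notin J_s$ for some $s$. Put $\xi=a^0+\epsilon$. Then
\begin{equation}\label{eq:ceil}
a^s_i-a^s_j\le\lceil\xi_i-\xi_j\rceil\qquad\text{for all $s$ and all $i\neq j$.}
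\end{equation}
Indeed, subtract $a^0_i-a^0_j$ from both sides. The right side becomes $1$ if $\epsilon_i>\epsilon_j$, and $0$ otherwise. The left side is at most $1$, and it equals $1$ only if $i\in J_s$ and $j\notin J_s$.

Let $x^*$ be a vertex of the subdivision defined by $h_w$ at which $\langle\xi,-\rangle-h_w$ is maximal. Consider an edge of the subdivision leaving $x^*$. By Lemma \ref{lem:cells}(1) below its direction is some $e_i-e_j$. By \eqref{eq:h} the derivative of $h_w$ along the edge, in the direction $e_i-e_j$, is an integer $d$. Maximality gives $\xi_i-\xi_j\le d$. So \eqref{eq:ceil} gives $a^s_i-a^s_j\le d$.

Thus $\langle a^s,-\rangle-h_w$ does not increase along any edge leaving $x^*$. It is affine on each cell, so it has a local maximum at $x^*$. It is concave, so this maximum is global.
\end{proof}

\begin{corollary}\label{cor:star}
For $u,w\in\ZZ^n$ the set $\{x\in P\mid h_w(x)<h_u(x)\}$ is empty or star-shaped.
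\end{corollary}
\begin{proof}
This set is the union of the convex sets $Z_k=\{x\in P\mid m_{u,k}(x)>h_w(x)\}$, $0\le k<c$. Apply Proposition \ref{prop:max} to $(a_{u,k})_k$. Every nonempty $Z_k$ contains $x^*$.
\end{proof}

\begin{corollary}\label{cor:B}
One has $y^u\in B$ if and only if $h_u\ge0$.
\end{corollary}
\begin{proof}
If $u\in M_++\NN^n$ then $h_u\ge0$ by definition. Conversely assume $h_u\ge0$. The vectors $-a_{u,k}$, in reverse order, form a short chain. By Proposition \ref{prop:max} with $w=0$, all $m_{u,k}$ attain their minimum on $P$ at one point $x^*$. For some $k$ we have $m_{u,k}(x^*)=h_u(x^*)\ge0$. Then $m_{u,k}\in M_+$ and $m_{u,k}\le u$.
\end{proof}

\subsection{A supporting lemma}
The first part of the next lemma was used above. The second part will be used in \S\ref{sec:CM}.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item Every edge of a cell $C_{u,k}$ is parallel to some $e_i-e_j$.
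\item Every intersection $C_{u,k}\cap C_{w,l}$ has its vertices in $\ZZ^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
A family of sets is \emph{laminar} if any two members are disjoint or nested. For $k<k'<k+c$ we have $a_{u,k'}-a_{u,k}=e_{J_{k'}}$, with nested sets $J_{k'}$. The cell $C_{u,k}$ is cut out of $P$ by the inequalities $x(J_{k'})\le k'-k$. The $J_{k'}$, the singletons and $\{1,\ldots,n\}$ together form a laminar family. So $C_{u,k}$ is defined by integral bounds on the sums $x(J)$, for $J$ in a laminar family.

(1) The direction space of an edge is defined by equations $x(J)=0$, where $J$ runs through a laminar family containing $\{1,\ldots,n\}$. Remove from each member the members properly contained in it. This gives an equivalent system whose nonempty sets partition $\{1,\ldots,n\}$. The solution space is a line, so the partition has $n-1$ parts. It therefore consists of one pair $\{i,j\}$ and singletons.

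(2) The incidence matrix of the union of two laminar families is totally unimodular \cite[Theorem 41.11]{Schrijver}. A polytope defined by such a matrix and integral bounds has integral vertices.
\end{proof}

\section{The Cohen--Macaulay property}\label{sec:CM}
For $u,w\in\ZZ^n$ let $D(u,w)$ be the span of the $y^m$, $m\in M$, with $h_u\le h_{w+m}$. This is an $M$-graded $R$-module.

\begin{proposition}\label{prop:CM}
The module $D(u,w)$ is maximal Cohen--Macaulay, and it is equal to $R((h_w-h_u)|_V)$.
\end{proposition}
\begin{proof}
Put $f=h_w-h_u$. The cones over the polytopes $C_{u,k}\cap C_{w,l}$ subdivide the cone over $P$. Let $\pi:Y\to\Spec R$ be the corresponding proper birational toric morphism. By Lemma \ref{lem:cells}(2) all primitive ray generators of the fan of $Y$ have height one. So $Y$ is Gorenstein with trivial canonical sheaf.

On each of these polytopes $f$ is given by an element of $M$. Hence there is a line bundle $\Lscr$ on $Y$ whose sections over the chart of such a polytope $C$ are spanned by the $y^m$ with $m+f\ge0$ on $C$. We have $H^0(Y,\Lscr)=D(u,w)$. By Demazure's formula \cite[Theorem 9.1.3]{CLS},
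\[
H^p(Y,\Lscr)_m\cong\tilde H^{p-1}\bigl(\{x\in P\mid m(x)+f(x)<0\},\CC\bigr).
\]
Since $m+f=h_{w+m}-h_u$, Corollary \ref{cor:star} shows that $H^p(Y,\Lscr)=0$ for $p>0$. Exchanging $u$ and $w$ gives the same vanishing for $\Lscr^{-1}$. By Grothendieck duality for $\pi$,
\[
\RHom_R(D(u,w),R)\cong R\Gamma(Y,\Lscr^{-1}),
\]
and this is concentrated in degree zero. As $R$ is Gorenstein, $D(u,w)$ is maximal Cohen--Macaulay.

In particular $D(u,w)$ is reflexive. So it equals $R(g)$, where $-g(p)$ is the least value of $m(p)$ for $y^m\in D(u,w)$. Clearly $g\le f|_V$. Given $p\in V$, choose $m_0\in M_+$ which vanishes on $P$ only at $p$. As $f$ is piecewise affine, $f-f(p)+rm_0\ge0$ for $r\gg0$. Thus $m=rm_0-f(p)\one$ occurs in $D(u,w)$, and $g(p)=f(p)$.
\end{proof}

Taking the part of degree zero, we obtain
\begin{equation}\label{eq:vertices}
h_u\le h_w\text{ on }V\quad\Longrightarrow\quad h_u\le h_w\text{ on }P.
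\end{equation}

\begin{corollary}\label{cor:CM}
Let $U$ be a set of representatives for $\ZZ^n/M$. Then
\[
B\cong\bigoplus_{u\in U}R(h_u|_V),\qquad\Lambda=\End_R(B)\cong\bigoplus_{u,w\in U}D(u,w).
\]
In particular $B$ is a sum of reflexive modules of rank one and $\Lambda$ is maximal Cohen--Macaulay.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:B}, $B=\bigoplus_{u\in U}y^uD(0,u)$. Now use Proposition \ref{prop:CM} and \S\ref{sec:div}.
\end{proof}

\section{Cutting off one corner}\label{sec:cut}
\subsection{Graded modules as representations of preorders}\label{sec:preorders}
A preorder $\preceq$ on $\ZZ^n$ defines a $\CC$-linear category with object set $\ZZ^n$. The space of morphisms from $u$ to $w$ is $\CC$ if $u\preceq w$, and zero otherwise. Composition is multiplication. A \emph{module} is a covariant linear functor to vector spaces. The representable modules are projective.

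Let $\Ascr$ be the category of the usual order. Its modules are the $\ZZ^n$-graded $S$-modules, and $\Ascr(u,-)$ is free on one generator of degree $u$.

Let $\Cscr\supset\Ascr$ be the category of the preorder $h_u\le h_w$. If $X$ is a $\Cscr$-module and $w\in\ZZ^n$, then
\[
X_w=\bigoplus_{m\in M}X(w+m)
\]
is an $M$-graded $R$-module. For example $\Cscr(u,-)_w=D(u,w)$. By Corollary \ref{cor:CM}, the functor $X\mapsto\bigoplus_{w\in U}X_w$ identifies $\Cscr$-modules with $M$-graded left $\Lambda$-modules.

We write $\Cscr\otimes_\Ascr-$ for the left adjoint of restriction. It sends $\Ascr(u,-)$ to $\Cscr(u,-)$.

\subsection{Invertible arrows}
Fix $i$ with $b_i<c$, and put
\[
A=\{b_i,b_i+1,\ldots,c-1\}+c\ZZ\subset\ZZ.
\]
We say that $u\in\ZZ^n$ is \emph{free} if $u_j-u_i\in A$ for all $j\neq i$.

\begin{lemma}\label{lem:free}
If $u$ is free then $h_{u-e_i}=h_u$.
\end{lemma}
\begin{proof}
Let $m\in M$ with $m\le u$. We must show that $m\le h_{u-e_i}$ as functions on $P$. This is clear if $m_i<u_i$, so assume $m_i=u_i$. For $j\neq i$ the integer $u_j-m_j$ is nonnegative and congruent to $u_j-u_i$ modulo $c$. Hence it is at least $b_i$. Since also $b_i-c\le-1$, we get $m+v_i\le u-e_i$. On $P$ we now have $m\le m+v_i\le h_{u-e_i}$.
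\end{proof}

Let $\preceq$ be the smallest preorder which contains the usual order and satisfies $u\preceq u-e_i$ for all free $u$. It is invariant under translation by $M$. Let $\Bscr_i$ be its category. By Lemma \ref{lem:free} we have $\Ascr\subset\Bscr_i\subset\Cscr$.

\begin{proposition}\label{prop:cut}
Let $u\in\ZZ^n$.
\begin{enumerate}
\item One has $u\preceq u+v_i$.
\item The inclusion $\Ascr(u,-)\subset\Bscr_i(u,-)$ induces an isomorphism
\[
\Cscr(u,-)\cong\Cscr\otimes^L_\Ascr\Bscr_i(u,-).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $i=n$. Write $u=(z^0,r)\in\ZZ^{n-1}\times\ZZ$. Define $z^s\in\ZZ^{n-1}$ recursively by
\[
z^{s+1}_j=\min\{z\in\ZZ\mid z\ge z^s_j,\ z-(r-s)\in A\}.
\]
Put $p_s=(z^s,r-s)$ and $q_s=(z^{s+1},r-s)$. Then $p_s\le q_s$, the vector $q_s$ is free, and $p_{s+1}=q_s-e_n$. So $u\preceq p_s$ for all $s\ge0$.

(1) Fix $j<n$ and put $d_s=z^s_j-(r-s)$. Then $d_{s+1}-1$ is the least element of $A$ which is $\ge d_s$. The interval $[d_0,d_0+c-1]$ contains exactly $c-b_n$ elements of $A$. Hence $d_{c-b_n}\le d_0+c$, which says that $z_j^{c-b_n}\le z^0_j+b_n$. Therefore
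\[
u\preceq p_{c-b_n}\le u+v_n.
\]

(2) Put $\Omega_s=\bigcup_{s'\le s}(p_{s'}+\NN^n)$ and $\Omega=\bigcup_s\Omega_s$. We claim that $\Omega=\{w\mid u\preceq w\}$. The inclusion $\subset$ was noted above. The set $\Omega$ contains $u$ and is stable under adding $\NN^n$. So it remains to check that $w-e_n\in\Omega$ for every free $w\in\Omega$.

Write $w=(z,r')$ and recall that the sequence $(z^s)_s$ is nondecreasing. If $r'>r$ then $z\ge z^0$, so $w-e_n\ge p_0$. If $r'=r-s$ with $s\ge0$ then $z\ge z^s$. As $w$ is free, this gives $z\ge z^{s+1}$, so $w-e_n\ge p_{s+1}$. This proves the claim.

Thus, as an $S$-module, $\Bscr_n(u,-)$ is the span $\CC\Omega$ of the monomials with exponent in $\Omega$. It is the union of the submodules $\CC\Omega_s$, and $\CC\Omega_0=\Ascr(u,-)$. We have
\[
\Omega_{s+1}\setminus\Omega_s=(p_{s+1}+\NN^n)\setminus(q_s+\NN^n).
\]
This gives exact sequences
\[
0\to\Ascr(q_s,-)\to\Ascr(p_{s+1},-)\to\CC\Omega_{s+1}/\CC\Omega_s\to0.
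\]
By Lemma \ref{lem:free} the first map becomes an isomorphism after applying $\Cscr\otimes_\Ascr-$. So $\Cscr\otimes^L_\Ascr-$ kills all the quotients $\CC\Omega_{s+1}/\CC\Omega_s$. Since Tor commutes with filtered colimits, we are done.
\end{proof}

\section{Finite global dimension}
\subsection{Resolutions of the simple modules}
Fix one of the functions $h=h_u$ and put $E=\{w\in\ZZ^n\mid h_w=h\}$. This is an isomorphism class of objects of $\Cscr$. It is finite, since it meets each coset of $M$ at most once. Let $L$ be the simple $\Cscr$-module which has value $\CC$ on $E$ and is zero elsewhere.

\begin{proposition}\label{prop:simple}
The $\Cscr$-module $L$ has projective dimension at most $n$.
\end{proposition}
\begin{proof}
View $L$ as a graded $S$-module. Tensoring the Koszul bimodule resolution of $S$ with $L$ gives a free resolution
\[
K_\bullet=S\otimes_\CC\textstyle\bigwedge^\bullet\CC^n\otimes_\CC L
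\]
of $L$. Put $F_\bullet=\Cscr\otimes_\Ascr K_\bullet$. Then
\[
F_p=\bigoplus_{u\in E}\ \bigoplus_{|I|=p}\Cscr(u+e_I,-),\qquad0\le p\le n.
\]

Let $w\in\ZZ^n$. By Proposition \ref{prop:CM}, $(F_\bullet)_w$ is a complex of graded maximal Cohen--Macaulay $R$-modules. Its length is $n=\dim R$. By Lemma \ref{lem:kill} below and \eqref{eq:primary}, its homology has finite length.

We now use the acyclicity lemma \cite[Lemme 1.8]{PS}. It concerns a complex $0\to X_n\to\cdots\to X_0$ of finitely generated modules over a noetherian local ring. If $\operatorname{depth}X_p\ge p$ for all $p$, and each $H_p(X_\bullet)$ with $p>0$ is zero or has depth zero, then $H_p(X_\bullet)=0$ for $p>0$. We apply this at $\mf$, for every $w$. It shows that $F_\bullet$ is a projective resolution of $N=\Cscr\otimes_\Ascr L$.

It remains to identify $N$. Suppose $N(w)\neq0$. Since $N$ is a quotient of $F_0$, we have $h\le h_w$. On the other hand $N_w$ has finite length, and the terms of its resolution $(F_\bullet)_w$ have depth $n$. Splitting this resolution into short exact sequences gives a degree preserving embedding
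\[
N_w=H^0_\mf(N_w)\hookrightarrow H^n_\mf((F_n)_w).
\]
For $u\in E$ we have $h_{u+\one}=h+1$. So $(F_n)_w$ is a sum of copies of $R((h_w-h-1)|_V)$. The degree zero part of $N_w$ is $N(w)\neq0$. Hence \eqref{eq:top} gives $h_w\le h$ on $V$, and \eqref{eq:vertices} gives $h_w\le h$ on $P$. We conclude that $w\in E$.

So $N$ is supported on the single isomorphism class $E$, and is therefore a sum of copies of $L$. It is nonzero since it surjects onto $L$. Thus $L$ is a summand of a module of projective dimension at most $n$.
\end{proof}

The following lemma supplies the finiteness that we used.

\begin{lemma}\label{lem:kill}
Let $m$ be one of the elements $ce_i$, $v_i$. Then $y^m$ annihilates the homology of $(F_\bullet)_w$ for all $w$.
\end{lemma}
\begin{proof}
If $m\in\NN^n$ put $\Bscr=\Ascr$. Otherwise $m=v_i$ with $b_i<c$, and we put $\Bscr=\Bscr_i$. By Proposition \ref{prop:cut}(1), in both cases $\Bscr$ contains the morphisms $u\to u+m$ for all $u$. For a $\Bscr$-module $X$ they define a natural map
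\[
\mu_X:X\to X(-+m).
\]
We have $\mu_L=0$, since $u$ and $u+m$ cannot both lie in $E$.

Let $Q_\bullet\to L$ be a resolution by sums of representable $\Bscr$-modules. By Proposition \ref{prop:cut}(2) its terms are acyclic for $\Cscr\otimes_\Ascr-$, and the canonical map $\Cscr\otimes_\Ascr Q_\bullet\to\Cscr\otimes_\Bscr Q_\bullet$ is an isomorphism. Hence $F_\bullet$ is quasi-isomorphic to $\Cscr\otimes_\Bscr Q_\bullet$ as a complex of $\Cscr$-modules.

The chain map $\mu_{Q_\bullet}$ lifts $\mu_L=0$, so it is null-homotopic. The functor $\Cscr\otimes_\Bscr-$ commutes with translation by $m$, and it sends $\mu_{Q_\bullet}$ to multiplication by $y^m$. So multiplication by $y^m$ on $\Cscr\otimes_\Bscr Q_\bullet$ is null-homotopic too.
\end{proof}

\subsection{Proof of the first assertion of Theorem \ref{thm:main}}\label{sec:proof}
By Corollary \ref{cor:CM} we only need to show that $\Lambda$ has finite global dimension. Choose $U_0\subset U$ such that $(h_u)_{u\in U_0}$ represents each class of these functions modulo $M$ exactly once. Then $\Lambda$ is Morita equivalent to
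\[
\Lambda'=\bigoplus_{u,w\in U_0}D(u,w).
\]
Give $y^m\in D(u,w)$ the degree $\sum_{p\in V}(h_w+m-h_u)(p)$. This makes $\Lambda'$ an $\NN$-graded algebra with finite dimensional components. By \eqref{eq:vertices} its degree zero part is $\Lambda'_0=\CC^{U_0}$.

For such an algebra the global dimension equals the projective dimension of the module $\Lambda'_0$ \cite{Eilenberg}. This module is a finite sum of simple modules of the kind treated in Proposition \ref{prop:simple}. Hence $\Lambda'$ has global dimension at most $n$. \qed

\section{Summands and finite quotients}
\subsection{The indecomposable summands}
\begin{proposition}\label{prop:summands}
The isomorphism classes of the modules $R(h_u|_V)$ correspond bijectively to the admissible decorated cyclic partitions.
\end{proposition}
\begin{proof}
By \S\ref{sec:div} and \eqref{eq:vertices} we have to classify the functions $h_u$ modulo $M$.

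Let $k_1<\cdots<k_\ell$ be the residues of the $-u_i$ modulo $c$, taken in $[0,c)$, and put $k_0=k_\ell-c$. Put
\[
I_j=\{i\mid u_i+k_j\in c\ZZ\},\qquad s_j=k_j-k_{j-1}.
\]
This is a decorated cyclic partition, and every decorated cyclic partition arises in this way. If $k$ is not congruent to any $k_j$ then $m_{u,k}=m_{u,k-1}-\one$. So $h_u$ is the maximum of the functions $f_j=m_{u,k_j}$, $j\in\ZZ/\ell$. They satisfy
\begin{equation}\label{eq:diff}
f_j(x)-f_{j-1}(x)=x(I_j)-s_j.
\end{equation}
Thus the partition determines $h_u$ modulo $M$.

Suppose $s_j\ge b(I_j)$ for some $j$. Then $\ell\ge2$ and $f_j\le f_{j-1}$ on $P$, so $f_j$ may be omitted from the maximum. This replaces $(I_j,s_j),(I_{j+1},s_{j+1})$ by $(I_j\cup I_{j+1},s_j+s_{j+1})$. Repeating this, we reach an admissible partition which gives the same function.

Now suppose the partition is admissible. The point with coordinates $x_i=b_is_j/b(I_j)$ for $i\in I_j$ lies in the relative interior of $P$, and all $f_j$ agree there. Any $\ell-1$ of the functions \eqref{eq:diff} have independent linear parts. So each $f_j$ is the unique maximum on a nonempty open subset of $P$. Hence $h_u$ determines the set $\{f_j\}_j$.

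The linear parts of the $f_j$ lie in $\ZZ^n/\ZZ\one$. Their full preimage in $\ZZ^n$ is totally ordered, with successive differences $e_{I_j}$. This recovers the $I_j$ with their cyclic order, and then \eqref{eq:diff} recovers the $s_j$.
\end{proof}

\subsection{Finite quotients}\label{sec:quotients}
Refining the lattice of $P$ amounts to replacing $M$ by a subgroup $M'$ of finite index which contains $\one$.

\begin{corollary}
Let $M'$ be such a subgroup and put $R'=\CC[M'\cap M_+]$. Then $\End_{R'}(B)$ is a toric NCCR of $R'$.
\end{corollary}
\begin{proof}
Let $D'(u,w)$ be the part of $D(u,w)$ with degrees in $M'$. It is an $R'$-summand of $D(u,w)$, and $R$ is finite over $R'$. So it is maximal Cohen--Macaulay over $R'$. By Proposition \ref{prop:CM} it equals $R'((h_w-h_u)|_V)$. Hence Corollary \ref{cor:CM} holds for $R'$, with $U$ a set of representatives for $\ZZ^n/M'$.

The $M'$-graded modules over $\End_{R'}(B)$ are again the $\Cscr$-modules. So the argument of \S\ref{sec:proof} applies with $M'$ in place of $M$.
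\end{proof}

\begin{corollary}
Let $\Gamma$ be a group of even permutations of $\{1,\ldots,n\}$ preserving $(b_i)_i$. Then $R^\Gamma$ is Gorenstein and $\End_{R^\Gamma}(B)$ is an NCCR of $R^\Gamma$.
\end{corollary}
\begin{proof}
The group $\Gamma$ acts on $B$, and it acts faithfully on $R$. It fixes the generator $t\cdot d\log y_1\wedge\cdots\wedge d\log y_n$ of the canonical module of $R$. A nontrivial automorphism of finite order which fixes a prime divisor pointwise acts as a reflection at a general point of that divisor. So it cannot fix a volume form. Hence $R^\Gamma\subset R$ is \'etale in codimension one. The canonical module of the Cohen--Macaulay ring $R^\Gamma$ is then the invariant part of that of $R$, which is free of rank one.

The natural map $\Lambda\rtimes\Gamma\to\End_{R^\Gamma}(B)$ is a map between reflexive $R^\Gamma$-modules. By Galois descent it is an isomorphism in codimension one, so it is an isomorphism. Finally $\Lambda\rtimes\Gamma$ is maximal Cohen--Macaulay, and it has the same global dimension as $\Lambda$.
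\end{proof}

\end{document}
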